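\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\title{A short proof of the lower bound\\ for the Inner Model Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bs}{\bigskip}
\newcommand{\noi}{\noindent}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\ot}{ot}

\begin{document}
\maketitle

Friedman, Welch and Woodin \cite{fww} proved that the \emph{Inner Model
Hypothesis (IMH)} of \cite{imh} yields an inner model with measurable
cardinals of arbitrarily large Mitchell order. This article gives a
simpler proof of that theorem (Theorem \ref{lower} below). It ends
with a small shortcut in their proof that the IMH is consistent.

\bs

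The setting is that of \cite{fww}. The universe $V$ is a countable
transitive model of G\"odel-Bernays class theory with choice (GB). An
\emph{outer model} of $V$ is a model of the same kind and the same height
which contains every set and every class of $V$, and $V$ is then called an
\emph{inner model} of it.

\bs

\noi
\emph{The Inner Model Hypothesis (IMH):} Every parameter-free sentence
which is true in an inner model of an outer model of $V$ is true in an
inner model of $V$.

\bs

\noi
\emph{Remark.} The proof in \cite{fww} is the only earlier one known to
us. It forces CUB classes of ordinals that drop many times along a
$\Box$-sequence, a technique due to Friedman \cite{facts}. It then brings
such classes into $V$ by coding and the IMH, and compares the models that
come with them. We keep this plan. About half of that proof, however, is
spent arranging that the comparison maps have \emph{fixed points} in these
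classes. For this the core model $K$ is replaced by a class-length iterate
$K'$, whose iteration maps, covering properties and cofinalities must be
analysed (Lemmas 3--5 of \cite{fww}).

We show by a short calculation (Lemma \ref{sup}) that \emph{closure
points} serve just as well. Every embedding has a CUB class of these, so
$K'$ and its three lemmas disappear. The same calculation shows that all
the models embed into the result of the comparison. Hence we need not
verify that any model is universal, or that coding preserves weak
covering. The separate treatment of small cofinalities in the forcing also
turns out to be unnecessary.

\bs

We use three standard tools, each of which is also used in \cite{fww}:
the core model, Jensen coding and comparison. A \emph{weasel} is an
iterable proper class structure $\lan L[E],\in,E\ran$, where $E$ is a
fine-structural sequence of partial and total measures (see \cite{zeman},
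\cite{kw}). Iterations of weasels are linear, and whether $L[E]$ is a
weasel is absolute between a model having $E$ as a class and its outer
models. We write $o(\kappa)$ for the Mitchell order of $\kappa$. Limit
ordinals are nonzero, and \emph{singular} means singular limit ordinal.

\begin{thm} \label{core} (Mitchell; Jensen and Zeman)
Suppose that no inner model has a cardinal $\kappa$ with
$o(\kappa)=\kappa^{++}$. Then the core model $K$ is a weasel with the
following properties.\\
(a) If $\alpha$ is regular in $K$ and
$\omega_2\le\cof(\alpha)<\card(\alpha)$, then
$o^K(\alpha)\ge\cof(\alpha)$.\\
(b) A parameter-free formula $\sigma$ defines in $K$ a global
$\Box$-sequence $\lan C_\alpha\mid\alpha$ singular$\ran$. That is, in $K$,
each $C_\alpha$ is CUB in $\alpha$, $\ot C_\alpha<\alpha$, and each limit
point $\beta<\alpha$ of $C_\alpha$ is singular and satisfies
$C_\beta=C_\alpha\cap\beta$.
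\end{thm}

\noi
For (a) see \cite{mitchell} and \cite{cox}. For (b) see \cite{jz} and
Section 3 of \cite{kw}.

\begin{thm} \label{coding} (Jensen \cite{bjw})
There is a formula $\theta$ with the following property. If $A$ is a class
of a countable transitive model of GB, then that model has an outer model
whose sets are those of $L[R]$, for some real $R$, and
$A=\{a\mid L[R]\models\theta(a,R)\}$.
\end{thm}

\noi
Here $\theta$ describes the decoding procedure, which does not depend on
$A$. The theorem is usually stated for a model of ZFC with one predicate,
as in Chapter 4 of \cite{book}. The form above follows because one can
first pass to an outer model in which every class is definable
\cite{hlr}.

\begin{prop} \label{compare} (Comparison)
For any uniformly definable $\omega$-sequence of weasels $W_n$ there is an
inner model $W^*=L[E^*]$ such that:\\
(a) Some $W_n$ has a definable elementary embedding into $W^*$.\\
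(b) Either every $W_n$ has one, uniformly in $n$, or there is a CUB class
of regular cardinals of $W^*$.
\end{prop}

\noi
\emph{Proof.} This is the textbook coiteration (see \cite{zeman}). We
recall the argument only because it is normally written for two weasels.
At each stage take the least index at which the current models do not all
agree, and apply the measure with that index on every side that has one.

Suppose that the process halts. A side that dropped would end in an
unsound mouse, which would then be the last model on every side. All sides
would have dropped to its core and applied the same measure to it, at an
index where they disagree. So no side drops, and we let $W^*$ be the
common last model.

Otherwise let $W^*$ be the union of the parts that have been lined up.
Each side drops finitely often, so it has a direct limit, of which $W^*$
is an initial segment. Call the side \emph{long} if this limit is taller
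than $\Ord$. A side which drops is long, as it iterates a set $\Ord$ many
times. A side which is not long gives an elementary embedding of $W_n$
into $W^*$. If side $n$ is long, then the preimage of $\Ord$ at stage $i$
is $i$ itself on a CUB class $I_n$ of stages: for $i<j$ in $I_n$, the
iteration map $\pi^n_{ij}$ has critical point $i$ and sends $i$ to $j$.
These critical points are regular in $W^*$, which gives (b).

For (a), suppose that all sides are long and let $I=\bigcap_nI_n$. For
$i\in I$ let $U^n_i$ be the first measure applied on side $n$ from stage
$i$ on; it is an ultrafilter on $\mathcal P(i)\cap W^*$. As a measure
determines its index, the $U^n_i$ are not the same for all $n$. So for
each limit point $i$ of $I$ we can pick $n$, $m$, a set
$X_i\in U^n_i\setminus U^m_i$, and $h\in I\cap i$ such that both
$\pi^n_{hi}$ and $\pi^m_{hi}$ send $X_i\cap h$ to $X_i$. By pressing down,
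the tuple $(n,m,h,X_i\cap h)$ is the same for two such points $i<j$. Then
both $\pi^n_{ij}$ and $\pi^m_{ij}$ send $X_i$ to $X_j$. The first gives
$i\in X_j$ and the second gives $i\notin X_j$. $\Box$

\begin{thm} \label{lower} (\cite{fww})
If the IMH holds, then some inner model has measurable cardinals of
arbitrarily large Mitchell order.
\end{thm}

\noi
\emph{Proof.} Suppose that there is no such inner model. Then no inner
model $N$ has a measurable $\kappa$ with $o(\kappa)\ge\kappa$. For
$V_\kappa^N$ would have measurables of every order below $\kappa$, and
iterating a measure on $\kappa$ through the ordinals would stretch
$V_\kappa^N$ to an inner model with the same theory. So Theorem \ref{core}
applies. Fix a cardinal $\delta\ge\omega_2$ greater than all Mitchell
orders in $K$. By Theorem \ref{core} (a),
\begin{equation} \label{cover}
\delta\le\cof(\alpha)<\card(\alpha)\ \longrightarrow\
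\alpha\text{ is singular in }K.
\end{equation}

In any model $W=L[E]$ in which $\sigma$ defines a global $\Box$-sequence,
define
\[
S_0=\text{the limit ordinals},\qquad
S_{n+1}=\{\alpha\mid\alpha\text{ is singular and }\ot C_\alpha\in S_n\}.
\]
Thus $S_n$ consists of the limit ordinals to which the map
$\alpha\mapsto\ot C_\alpha$ can be applied $n$ times, and its definition
is uniform in $n$. As this map is regressive,
\begin{equation} \label{empty}
\bigcap_{n\ge1}S_n=\emptyset .
\end{equation}
For singular $\alpha$ let $e_\alpha$ be the increasing enumeration of
$C_\alpha\cup\{\alpha\}$, a continuous function. If $\xi\le\ot C_\alpha$
is a limit ordinal, then by coherence $\beta=e_\alpha(\xi)$ is singular
and $\ot C_\beta=\xi$. Hence
\begin{equation} \label{shift}
\xi\in S_n,\ \ \xi\le\ot C_\alpha\ \longrightarrow\
e_\alpha(\xi)\in S_{n+1}.
\end{equation}
We write $S_n^W$ when $W$ needs to be shown. The next two lemmas are both
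inductions on $n$ using (\ref{shift}).

\begin{lem} \label{sup}
If $\pi:W\to W^*$ is elementary and $\alpha\in S_n^W$, then
$\sup\pi[\alpha]\in S_n^{W^*}$. In particular, every closure point of
$\pi$ in $S_n^W$ belongs to $S_n^{W^*}$.
\end{lem}

\noi
\emph{Proof.} The case $n=0$ is clear. Let $\alpha\in S_{n+1}^W$, let
$\xi=\ot C_\alpha$, and let $e^*=\pi(e_\alpha)$, which is the function
$e_{\pi(\alpha)}$ of $W^*$. As $e_\alpha[\xi]$ is cofinal in $\alpha$ and
$e^*$ is continuous,
\[
\sup\pi[\alpha]=\sup_{\eta<\xi}\pi(e_\alpha(\eta))
=\sup_{\eta<\xi}e^*(\pi(\eta))=e^*(\sup\pi[\xi]).
\]
By induction $\sup\pi[\xi]\in S_n^{W^*}$. Now apply (\ref{shift}) in
$W^*$. $\Box$

\bs

In the next lemma, cardinals, cofinalities and CUB sets are those of $V$,
and $\mu^{+k}$ is the $k$-th cardinal successor of $\mu$.

\begin{lem} \label{fat}
Let $\mu\ge\delta$ be a cardinal, let $\cof(\gamma)>\mu^{+2n}$ and let $D$
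be CUB in $\gamma$. Then $D\cap S_n^K$ has a closed subset of ordertype
$\mu+1$.
\end{lem}

\noi
\emph{Proof.} For $n=0$ take the first $\mu+1$ limit points of $D$. For
the step to $n+1$ put $\nu=\mu^{+(2n+1)}$, so that $\cof(\gamma)>\nu^+$.
Let $\alpha$ be the $\nu$-th element of $D\setminus\nu^+$. Then
$\cof(\alpha)=\nu<\card(\alpha)$, so $\alpha$ is singular in $K$ by
(\ref{cover}). As $D\cap C_\alpha$ is CUB in $\alpha$, its preimage
$\bar D$ under $e_\alpha$ is CUB in $\ot C_\alpha$, an ordinal of
cofinality $\nu>\mu^{+2n}$. By induction $\bar D\cap S_n^K$ has a closed
subset $c$ of ordertype $\mu+1$. By (\ref{shift}), $e_\alpha[c]$ is a
closed subset of $D\cap S_{n+1}^K$ of the same ordertype. $\Box$

\begin{lem} \label{shoot}
For each $n$, $S_n^K$ contains a CUB class in some outer model of $V$.
\end{lem}

\noi
\emph{Proof.} We shoot a CUB class through a fat class in the usual way
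\cite{as}. Conditions are the subsets of $S_n^K$ which are closed in
$\Ord$, ordered by end-extension. Let $\mu\ge\delta$ be a cardinal, $p$ a
condition and $\lan\Delta_i\mid i<\mu\ran$ a sequence of open dense
classes. Let $B$ be the CUB class of limit ordinals $\beta$ such that
$p\in V_\beta$ and, for every $i<\mu$, every condition in $V_\beta$ has an
extension in $\Delta_i\cap V_\beta$. Lemma \ref{fat}, applied at a limit
point of $B$ of large cofinality, gives a continuous increasing sequence
$\lan\beta_i\mid i\le\mu\ran$ in $B\cap S_n^K$.

Define conditions $p_i$ with maximum $\beta_i$ as follows. Let
$p_0=p\cup\{\beta_0\}$. To get $p_{i+1}$, extend $p_i$ into
$\Delta_i\cap V_{\beta_{i+1}}$ and add $\beta_{i+1}$. At a limit $i$, take
the union and add $\beta_i$. Then $p_\mu$ extends $p$ and belongs to every
$\Delta_i$.

So the forcing is distributive for sequences of any set length. It
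therefore adds no sets and preserves GB (see \cite{book}, or Section 4 of
\cite{ghk}). As $S_n^K$ is unbounded, the union of a generic filter is a
CUB subclass of $S_n^K$. $\Box$

\bs

Let $\Phi(n,R)$ say that $R$ is a real and that the following holds in
$L[R]$:

\bs

\noi
\emph{The class defined by $\theta$ from $R$ codes a pair $(E,D)$ such
that $W=L[E]$ is a weasel, $\sigma$ defines a global $\Box$-sequence in
$W$, and $D$ is a CUB subclass of $S_n^W$.}

\bs

\noi
Fix $n\ge1$. By Lemma \ref{shoot} and Theorem \ref{coding}, the
parameter-free sentence $\exists R\,\Phi(n,R)$ is true in an outer model
of $V$, with $W=K$. By the IMH it is true in an inner model of $V$, and
hence in $V$, as $\Phi$ speaks only about $L[R]$.

Working in $V$, choose witnesses $\lan R_n\mid n\ge1\ran$. They define,
uniformly in $n$, models $W_n$ and CUB classes $D_n\subseteq S_n^{W_n}$.
By absoluteness each $W_n$ is a weasel in $V$. Let $W^*$ be given by
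Proposition \ref{compare}. For each $n$ for which it provides an embedding
$\pi_n:W_n\to W^*$, put
\[
D_n^*=\{\alpha\in D_n\mid\pi_n[\alpha]\subseteq\alpha\}.
\]
This class is CUB, and by Lemma \ref{sup} it is contained in $S_n^{W^*}$.

By Proposition \ref{compare} (a), $D_n^*$ is defined for at least one
$n\ge1$. Its elements are singular in $W^*$, so there is no CUB class of
regular cardinals of $W^*$. By Proposition \ref{compare} (b), $D_n^*$ is
therefore defined for all $n\ge1$, uniformly in $n$. But then
$\bigcap_{n\ge1}D_n^*$ is nonempty, contradicting (\ref{empty}) in $W^*$.
$\Box$ (Theorem \ref{lower})

\bs

We turn briefly to the upper bound, now working in the background
universe. For a real $x$, write $M_x$ for the least transitive model of
ZFC containing $x$, equipped with its definable classes. The argument
below is that of \cite{fww}, except for the source of determinacy. There
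one quotes $\Sigma^1_2$ determinacy in a collapse extension and returns to
the ground model by Third Periodicity and homogeneity. The return can be
avoided by quoting instead a theorem of Neeman (\cite{neeman}, Section 6):
\emph{if $\kappa$ is Woodin and $T$, $T'$ are trees which project to
complementary sets of reals after forcing with
$\mathrm{Col}(\omega,\kappa)$, then the projection of $T$ is determined
in the ground model.}

\begin{thm} \label{upper} (\cite{fww})
If there is an inaccessible above a Woodin cardinal, then $M_x$ exists and
satisfies the IMH for a Turing cone of reals $x$.
\end{thm}

\noi
\emph{Proof.} Let $\kappa$ be the Woodin cardinal. The inaccessible
ensures that $M_x$ exists for every real $x$, both before and after
forcing with $\mathrm{Col}(\omega,\kappa)$. So for any sentence $\psi$,
the $\Sigma^1_2$ properties $M_x\models\psi$ and $M_x\models\neg\psi$
remain complementary in the extension. Neeman's theorem, applied to their
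Shoenfield trees on $\kappa^+$, shows that $\{x\mid M_x\models\psi\}$ is
determined. Being Turing invariant, this set contains or is disjoint from
a cone \cite{martin}. Hence all $M_x$ with $x$ in some cone have the same
theory.

Let $x$ lie in this cone, and let $\varphi$ hold in an inner model $N$ of
an outer model of $M_x$. Code $N$ by a real $R$ using Theorem
\ref{coding}. The resulting model is $M_{x\oplus R}$, since it is
constructed from $R$, contains $x$ and has the height of $M_x$. It
satisfies the sentence ``for some real $R$, the class defined by $\theta$
from $R$ in $L[R]$ is an inner model of $\varphi$''. As $x\oplus R$ is in
the cone, $M_x$ satisfies this sentence too. $\Box$

\bs

\noi
\emph{Remarks.}
(a) Lemma \ref{fat} is a variant of the dropping argument of \cite{facts}
and of Lemma 7 of \cite{fww}. Lemma \ref{sup} has a one-step precursor at
the end of the proof of Theorem 12 of \cite{fww}, on the Strong Inner
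Model Hypothesis, where the coherence of a $\Box_\lambda$-sequence is used
at a closure point of a comparison map. A CUB class of singular cardinals
is also used in \cite{fww} to transfer universality from $L[R_n]$ to $V$,
and our use of Proposition \ref{compare} (b) is related to that step. The
results of \cite{fww} on hypotheses with parameters are not treated
here.\\
(b) The proof of Theorem \ref{lower}, like the original, applies the IMH
once for each natural number. Finitely many instances could not suffice.
Given finitely many sentences, pass to an outer model whenever this makes
one more of them true in an inner model. After finitely many steps the IMH
holds for these sentences, and no large cardinals were needed.

\bs

\noi
\emph{Question.} Once $K$ is available, the bound on Mitchell orders is
used only in Lemma \ref{fat}. Is there a substitute for that lemma which
derives from the IMH an inner model with a measurable $\kappa$ such that
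$o(\kappa)=\kappa$?

\end{document}
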